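\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\lt}{\mathfrak t}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
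\newtheorem{expl}[thm]{Example}
\newtheorem*{Expl}{Example}
\newtheorem*{Rem}{Remark}
\newtheorem*{Que}{Question}

\begin{document}

\title[All $R$-matrices for small quantum groups]{All $R$-matrices for small quantum groups\\ and their braided equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lentner and Nett listed the $R$-matrices of the small quantum groups $u_q(\g,\Lambda,\Lambda')$ that have the shape proposed by Lusztig. They asked whether there are others, and which ones give equivalent braided categories. We answer both questions. Apart from degenerate cases at fourth roots of unity, every $R$-matrix is of Lusztig's shape or the reverse of one, and existence and number are given by closed formulas. The braided category determines, and is determined by, a quadratic form on the character group of the Cartan part together with the simple roots in this group. The classification of $R$-matrices extends to all finite-dimensional Nichols algebras of diagonal type.
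\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction and Summary}

Braidings on the representation category of a finite-dimensional Hopf algebra correspond to its $R$-matrices. For a small quantum group these are usually sought in the form $R=R_0\bar\Theta$ of \cite[Sec.~32.1]{Lus93}, where the quasi-$R$-matrix $\Theta$ is fixed and $R_0$ is an unknown in the Cartan part. Lentner and Nett \cite[Thm.~A]{LN14}, starting from equations of M\"uller \cite{Mue98}, tabulated solutions of this ansatz for the Hopf algebras $u_q(\g,\Lambda,\Lambda')$ with Cartan part $\C[\Lambda/\Lambda']$, under a restriction on $\Lambda'$. They left three questions: whether the ansatz gives all $R$-matrices, which $R$-matrices give equivalent braided categories, and which are factorizable. The closest results known to us are the following.
\begin{itemize}
\item Lentner and Ohrmann \cite{LO17} relaxed the restriction on $\Lambda'$, described the solutions by perfect pairings and settled factorizability. Their work stays within the ansatz.
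\item Without the ansatz, Davydov, Etingof and Nikshych \cite{DEN18} showed that the usual small quantum group has exactly two $R$-matrices if the order $\ell$ of $q$ is odd and prime to the determinant of the Cartan matrix (and to $3$ for $G_2$). Their argument needs a factorizable braiding to begin with. Type $A$ was studied by Gelaki and Westreich \cite{GW98}, and Kondo and Saito \cite{KS11} proved that restricted quantum $\Sl_2$ has no $R$-matrix for even $\ell\ge6$.
\end{itemize}

Here we answer the first two questions, with no parity or coprimality condition on $\ell$ and for every $\Lambda'$ for which the quantum group makes sense.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:R} we attach a bicharacter to an arbitrary $R$-matrix, show that it determines the $R$-matrix, and find the bicharacters that occur (Theorem \ref{thm:general}). This is done for all Nichols algebras of diagonal type. The starting point is Radford's minimal quasitriangular Hopf subalgebra \cite{Rad93}, which Masuoka \cite{Mas09} analysed in the pointed case.

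In Section \ref{sec:inv} we extract invariants from the braided category. The difficulty is that an equivalence need not respect the Cartan part. We use that twisted automorphisms \cite{Dav07} form an algebraic group, a point of view taken from \cite{DEN18}; see \cite{Neg17} for related work on quantum Borel algebras. Conjugacy of maximal tori then allows us to make any equivalence graded.

Sections \ref{sec:A} and \ref{sec:B} contain the proofs of the two main theorems. To state them, put
\[
\Cent_{\Lambda_1}(\Lambda_2)=\{\lambda\in\Lambda_1\mid(\lambda,\Lambda_2)\subset\ell\Z\}.
\]
We assume that $q$ is a primitive $\ell$-th root of unity with $\ord(q^2)>d_\alpha$ for all roots $\alpha$, that $\Lambda_R\subset\Lambda\subset\Lambda_W$, and that $\Lambda'$ has finite index in $\Cent_\Lambda(\Lambda_R)$. We also assume $K_{\alpha_i}^2\ne1$ for all $i$. For simple $\g$ this last condition excludes only $\g=\Sl_2$, $\ell=4$, $\Lambda'=2\Lambda_R$. That case and the small values of $\ell$ are treated in Section \ref{sec:small}.

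\begin{main}\label{thm:A}
Let $\g$ be simple, $u=u_q(\g,\Lambda,\Lambda')$ and $Z=\Cent_\Lambda(\Lambda_R)/\Lambda'$.
\begin{enumerate}
\item[(a)] The Hopf algebra $u$ has an $R$-matrix if and only if $\Cent_{\Lambda_R}(\Lambda)\subset\Lambda'$.
\item[(b)] In this case it has exactly $2\,|Z\ot_\Z Z|$ $R$-matrices. Half of them are of the form $R=R_0\bar\Theta$, and the others are their reverses $R_{21}^{-1}$.
\end{enumerate}
\end{main}

Let $X$ be the character group of $\Lambda/\Lambda'$. It contains the characters $\chi_i(K_\lambda)=q^{(\alpha_i,\lambda)}$. An $R$-matrix defines a quadratic form $Q\colon X\to\C^\times$ by $R(v\ot v)=Q(x)\,v\ot v$, where $v$ is a highest weight vector of weight $x$.

\begin{main}\label{thm:B}
Let $R$ and $\tilde R$ be $R$-matrices of $u=u_q(\g,\Lambda,\Lambda')$ and $\tilde u=u_{\tilde q}(\tilde\g,\tilde\Lambda,\tilde\Lambda')$, with $\g,\tilde\g$ semisimple.
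\begin{enumerate}
\item[(a)] The braided categories $\Rep(u,R)$ and $\Rep(\tilde u,\tilde R)$ are equivalent if and only if there are a group isomorphism $\sigma\colon X\to\tilde X$ and a bijection $\rho$ between the sets of simple roots such that
\[
\tilde Q\circ\sigma=Q,\qquad \sigma(\chi_i)=\tilde\chi_{\rho(i)}\quad\text{for all }i.
\]
\item[(b)] Let $\g$ be simple, $\Lambda=\Lambda_W$ and $\Lambda'=\Lambda_R^{[\ell]}$, as in \cite[Thm.~A]{LN14}. The $R$-matrices $R_0\bar\Theta$ fall into $c$ classes under braided equivalence, with $c$ as in Table \ref{tbl}. The set of all $R$-matrices has $2c$ classes, except for $\ell=4$ and $\g=A_{2k},D_{4k},E_6,E_8$, where it has $c$ classes.
\end{enumerate}
\end{main}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c||c|l}
$\g$&$\pi_1$&\# all $R$-matrices&\multicolumn{1}{c}{$c$}\\ \hline\hline
$A_n$&$\Z_{n+1}$&$2(n+1)$&$\prod_{p^e\|n+1}c(p^e)$\\ \hline
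$B_n,\ C_n,\ E_7$&$\Z_2$&$4$&$2$\\ \hline
$D_4$&$\Z_2\times\Z_2$&$32$&$4$\\ \hline
$D_n$, $n\ge6$ even&$\Z_2\times\Z_2$&$32$&$4$ if $2\nmid\ell$,\quad $6$ if $2\mid\ell$\\ \hline
$D_n$, $n$ odd&$\Z_4$&$8$&$4$ if $4\nmid\ell$,\quad $2$ if $4\mid\ell$\\ \hline
$E_6$&$\Z_3$&$6$&$3$ if $3\nmid\ell$,\quad $1$ if $3\mid\ell$\\ \hline
$E_8,\ F_4,\ G_2$&$\Z_1$&$2$&$1$
\end{tabular}

\bigskip
\begin{tabular}{c||c|c|c|c|c|c}
$p^e$&\multicolumn{2}{c|}{odd}&$2$&\multicolumn{3}{c}{$2^e$, $e\ge2$}\\ \hline
$\ell$&$p\nmid\ell$&$p\mid\ell$&all&odd&$\ell\equiv2\bmod4$&$4\mid\ell$\\ \hline\hline
$c(p^e)$&$2e+1$&$1$&$2$&$4e-4$&$4$&$2$
\end{tabular}
\medskip
\caption{$R$-matrices of $u_q(\g,\Lambda_W,\Lambda_R^{[\ell]})$ and their classes}\label{tbl}
\end{table}

For even $n$, the table in the arXiv version of \cite{LN14} has three solutions of the ansatz instead of two for $B_n$, $2\mid\ell$, and for $C_n$, $4\mid\ell$. The additional entry is the one supported on $\Lambda_R$. It is not invertible, because $q^{(\mu,\nu)}$ is degenerate on $\Lambda_R/\Lambda_R^{[\ell]}$ in these cases.

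\begin{Rem}
For Nichols algebras that do not come from a Lie algebra, the classification of $R$-matrices is complete under the condition $K_iL_i\neq1$ of Definition \ref{def:datum}. For braided equivalence we prove in that generality a necessary condition (Theorem \ref{thm:inv}) and a sufficient one (Lemma \ref{lem:twist}), but we do not close the gap between them.
\end{Rem}

\begin{Que}
Do the reflections of the Weyl groupoid account for this gap?
\end{Que}

\begin{Expl}
Take $\Lambda=\Lambda_W$ and $\Lambda'=\ell\Lambda_R$. For $\Sl_2$ there are four $R$-matrices for each $\ell>2$. The form $Q$ takes the values $\pm q^{\pm1/2}$ on the fundamental weight, and the four braided categories are pairwise inequivalent. For $\Sl_3$ there are six $R$-matrices. If $3\mid\ell$ they give only two braided categories, since the Hopf automorphism $K_\lambda\mapsto K_\lambda^{1+\ell}$ permutes the three solutions of the ansatz.

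Now take $\g$ simply laced, $\Lambda=\Lambda_R$ and $\Lambda'=\ell\Lambda_R$. By Theorem \ref{thm:A}, the representation category has a braiding if and only if $\ell$ is prime to $|\pi_1|$. For $\Sl_2$ this contains the result of \cite{KS11} quoted above.
\end{Expl}

\section{Preliminaries}\label{sec:prelim}

We work over $\C$, and all modules are finite-dimensional. We use several times that a finite-dimensional Hopf algebra over $\C$ has no nonzero primitive element.

\subsection{Lie theory}
Let $\g$ be semisimple with root system $\Phi$, simple roots $\alpha_i$ for $i\in I$, Weyl group $W$, root lattice $\Lambda_R$, weight lattice $\Lambda_W$ and $\pi_1=\Lambda_W/\Lambda_R$. Short roots have $(\alpha,\alpha)=2$. We write $d_\alpha=(\alpha,\alpha)/2$, $d_i=d_{\alpha_i}$, $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $\ell_\alpha=\ord(q^{2d_\alpha})$. Further,
\[
\Lambda_R^{[\ell]}=\Cent_{\Lambda_R}(\Lambda_W)=\Big\{\sum b_i\alpha_i\ \Big|\ b_i\in\Z,\ \ell\mid d_ib_i\text{ for all }i\Big\}.
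\]
We choose $a$ prime to $\ell\,|\pi_1|$ with $q=\exp(2\pi ia/\ell)$ and set $q^s=\exp(2\pi ias/\ell)$ for rational $s$.

\subsection{Quantum groups}
We use the reduced data of \cite{ARS10}.

\begin{defi}\label{def:datum}
A \emph{datum} $\D$ consists of a finite abelian group $G$ with character group $X$, a finite set $I$, and elements $K_i,L_i\in G$, $\chi_i\in X$ for $i\in I$, such that
\[
q_{ij}:=\chi_j(K_i)=\chi_i(L_j),\qquad K_iL_i\ne1,
\]
and the Nichols algebra with braiding matrix $(q_{ij})$ is finite-dimensional. In particular $q_{ii}\neq1$. The \emph{components} of $I$ are those of the graph that joins $i\neq j$ when $q_{ij}q_{ji}\ne1$.

The Hopf algebra $u=u(\D)$ is generated by $\C[G]$ and elements $E_i,F_i$, with
\begin{gather*}
gE_ig^{-1}=\chi_i(g)E_i,\qquad gF_ig^{-1}=\chi_i(g)^{-1}F_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i^{-1}),\\
\Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad \Delta(F_i)=F_i\ot1+L_i^{-1}\ot F_i,
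\end{gather*}
and with the Nichols algebra relations among the $E_i$ and among the $F_i$.
\end{defi}

For $\beta=\sum b_i\alpha_i\in\Z^I$ we put $\chi_\beta=\prod\chi_i^{b_i}$. We denote by $Y\subset X$ the subgroup generated by the $\chi_i$.

The small quantum group $u_q(\g,\Lambda,\Lambda')$ is, after rescaling the $F_i$, the case
\[
G=\Lambda/\Lambda',\qquad K_i=L_i=K_{\alpha_i},\qquad\chi_i(K_\lambda)=q^{(\alpha_i,\lambda)}.
\]
Its positive and negative parts are Nichols algebras, with PBW bases in which the root vector for $\alpha$ has exponents $0,\dots,\ell_\alpha-1$; see \cite{Lus90,Mue98,Len14}. If $\g$ is simple, then $I$ is connected, because $(\alpha_i,\alpha_j)=-\max(d_i,d_j)$ for adjacent $i,j$. For the same reason $K_i^2=1$ forces rank one, and then $q^4=1$.

We need the following standard properties of $u(\D)$; see \cite{ARS10,Hec10,HS20}.

\begin{enumerate}
\item[(P1)] The Hopf algebra $u$ is $\Z^I$-graded by $\deg E_i=\alpha_i=-\deg F_i$, and multiplication $u^+\ot\C[G]\ot u^-\to u$ is bijective. We write $u^{\ge0}=u^+\C[G]$ and $u^{\le0}=\C[G]u^-$. Each of $u^\pm$ is the braided tensor product of the Nichols algebras of the components.
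\item[(P2)] The spaces $u(\mu,\nu)=u^+_\mu\C[G]u^-_{-\nu}$, for $\mu,\nu\in\N_0^I$, form a coalgebra grading. As a graded coalgebra, $u$ is the bosonization of the Nichols algebra on the generators $E_i$ and $L_iF_i$. Let $u(n)$ be the part of total degree $n$. Then $u$ is pointed with group $G$, and the component $u(n)\to u(1)^{\ot n}$ of the iterated coproduct is injective. The solutions of $\Delta(e)=e\ot k+1\ot e$ are spanned by $1-k$, the $E_i$ with $K_i=k$, and the $L_iF_i$ with $L_i=k$.
\item[(P3)] Extend $x\in X$ by zero on $u(n)$ for $n>0$. Define $\xi_i,\eta_i\in u^*$ by $\xi_i(E_ig)=1=\eta_i(L_iF_ig)$ for $g\in G$, and by zero on the other $u(\mu,\nu)$. Then $u^*=\mathcal N\rtimes X$ as an algebra, where
\[
x\xi_ix^{-1}=x(K_i)^{-1}\xi_i,\qquad x\eta_ix^{-1}=x(L_i)^{-1}\eta_i.
\]
The algebra $\mathcal N$ is generated by the $\xi_i,\eta_i$. Its defining relations are the Nichols relations among the $\xi_i$, those among the $\eta_i$, and relations $\xi_i\eta_j=c_{ij}\eta_j\xi_i$ with $c_{ij}\in\C^\times$.
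\end{enumerate}

Let $I_0\subset I$ be a union of components. For $i\in I_0$ replace
\begin{equation}\label{eq:switch}
(E_i,\,F_i,\,K_i,\,L_i,\,\chi_i)\quad\text{by}\quad(L_iF_i,\,-E_iK_i^{-1},\,L_i,\,K_i,\,\chi_i^{-1}).
\end{equation}
This gives a new datum, and the new generators satisfy its relations. Between different components this uses $q_{ij}q_{ji}=1$, the relation $E_iE_j=q_{ij}E_jE_i$ and its analogue for the $F_i$. So we obtain another presentation of the same Hopf algebra. We call this \emph{switching} at $I_0$.

\subsection{$R$-matrices}
An $R$-matrix of a Hopf algebra $H$ is an invertible $R\in H\ot H$ with
\[
R\Delta(h)=\Delta^{op}(h)R,\qquad(\Delta\ot\id)R=R_{13}R_{23},\qquad(\id\ot\Delta)R=R_{13}R_{12}.
\]

\begin{thm}[\cite{Rad93}]\label{thm:radford}
The spaces $H_1=\{(\id\ot f)R\mid f\in H^*\}$ and $H_2=\{(f\ot\id)R\mid f\in H^*\}$ are Hopf subalgebras with $R\in H_1\ot H_2$. The map $f\mapsto(f\ot\id)R$ is a Hopf isomorphism $H_1^{*cop}\to H_2$.
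\end{thm}

We identify $\C[G]\ot\C[G]$ with the algebra of functions on $X\times X$. For a bicharacter $r$ of $X$, the characters $r(x,-)$ and $r(-,x)$ of $X$ are regarded as elements of $G$.

\section{$R$-matrices without an ansatz}\label{sec:R}

\subsection{The toral part}
In this subsection $H$ is any finite-dimensional pointed Hopf algebra with abelian group $G$ of grouplikes, and $R$ is an $R$-matrix. Since $R$ commutes with $g\ot g$, the group $G$ normalizes $H_1$ and $H_2$. Hence $A_k=H_k\C[G]$ is a Hopf subalgebra for $k=1,2$.

\begin{lem}\label{lem:toral}
There are algebra maps $p_k\colon A_k\to\C[G]$ with nilpotent kernel which are the identity on $G$. We have
\[
(p_1\ot\id)R=(\id\ot p_2)R=:R_0\in\C[G]\ot\C[G],
\]
and $r(x,y)=(x\ot y)(R_0)$ is a bicharacter of $X$.
\end{lem}

\begin{proof}
The Hopf subalgebra $H_2$ is pointed. By Theorem \ref{thm:radford} all simple $H_1$-modules are therefore one-dimensional, and $\dim H_1/\mathrm{rad}\,H_1=|G(H_2)|$. The semisimple algebra $\C[G(H_1)]$ embeds in this quotient, so $|G(H_1)|\le|G(H_2)|$. By symmetry equality holds, and $H_k=\C[G(H_k)]\oplus\mathrm{rad}\,H_k$. Thus $A_k$ is the direct sum of $\C[G]$ and the nilpotent ideal $(\mathrm{rad}\,H_k)\C[G]$. This defines $p_k$.

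For $x\in X$ the map $xp_1$ is multiplicative, so $(xp_1\ot\id)R$ is grouplike. Hence $(p_1\ot\id)R$ lies in $\C[G]\ot\C[G]$ and equals $(p_1\ot p_2)R$, and $r(x,y)$ is multiplicative in $y$. The other side is symmetric.
\end{proof}

We call $r$ the \emph{toral part} of $R$. The reverse $R_{21}^{-1}$ has toral part $r(y,x)^{-1}$.

\begin{lem}\label{lem:skew}
Let $0\ne e\in H$ satisfy $\Delta(e)=e\ot k+1\ot e$ and $geg^{-1}=\chi(g)e$ for all $g\in G$, where $\chi\ne1$.
\begin{enumerate}
\item[(i)] If $e\notin A_1$ or $e\in A_2$, then $r(\chi,-)=k^{-1}$.
\item[(ii)] If $e\in A_1$ or $e\notin A_2$, then $r(-,\chi)=k$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation $R\Delta(e)=\Delta^{op}(e)R$ reads
\[
z:=R(e\ot k)-(e\ot1)R=(k\ot e)R-R(1\ot e).
\]
The first expression lies in $H\ot A_2$ and the second in $A_1\ot H$. So $z\in A_1\ot A_2$. The first expression gives
\[
(\id\ot p_2)z=R_0(e\ot k)-(e\ot1)R_0=\big(e\ot(r(\chi,-)k-1)\big)R_0 .
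\]
This element lies in $A_1\ot\C[G]$, which proves (i) for $e\notin A_1$. If $e\in A_2$, then $p_2(e)=0$ because $\chi\ne1$. The second expression then gives $(\id\ot p_2)z=0$, and (i) follows again. Part (ii) follows in the same way from $(p_1\ot\id)z=\big((k-r(-,\chi))\ot e\big)R_0$.
\end{proof}

\subsection{Equations for the toral part}
From now on $H=u=u(\D)$.

\begin{defi}
A bicharacter $r$ of $X$ is \emph{admissible} if for each $i\in I$ one of the following holds:
\begin{align*}
\eps_i=+1:&\qquad r(\chi_i,-)=L_i,\quad r(-,\chi_i)=K_i;\\
\eps_i=-1:&\qquad r(\chi_i,-)=K_i^{-1},\quad r(-,\chi_i)=L_i^{-1}.
\end{align*}
It is \emph{positive} if all $\eps_i=+1$, and \emph{negative} if all $\eps_i=-1$.
\end{defi}

The sign $\eps_i$ is well defined since $K_iL_i\ne1$. If $\eps_i=+1$ and $\eps_j=-1$, then $q_{ji}=r(\chi_i,\chi_j)=q_{ij}^{-1}$. So the signs are constant on components, and switching at $\{i\mid\eps_i=-1\}$ makes $r$ positive.

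\begin{lem}\label{lem:adm}
The toral part of an $R$-matrix is admissible. If $\eps_i=+1$, then $E_i\in A_1$ and $F_i\in A_2$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:skew} to $(e,k,\chi)=(E_i,K_i,\chi_i)$ and to $(L_iF_i,L_i,\chi_i^{-1})$. The algebra $A_k$ cannot contain both $E_i$ and $F_i$, because $p_k$ kills commutators but does not kill $K_i-L_i^{-1}$. So $A_1$ misses at least one of them. If it missed both, part (i) would give $K_i^{-1}=r(\chi_i,-)=L_i$. Hence it contains exactly one, and by part (ii) the same is true for $A_2$.

Suppose $E_i\in A_1$ and $F_i\notin A_1$. Then $r(-,\chi_i)=K_i$ by (ii) and $r(\chi_i,-)=L_i$ by (i). Now (i) excludes $E_i\in A_2$, so $F_i\in A_2$. If instead $F_i\in A_1$ and $E_i\notin A_1$, we obtain the equations for $\eps_i=-1$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lem}\label{lem:max}
Let $A\subset u$ be a Hopf subalgebra containing $u^{\ge0}$. If there is an algebra map $A\to\C[G]$ which is the identity on $G$, then $A=u^{\ge0}$. The same holds for $u^{\le0}$.
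\end{lem}

\begin{proof}
Suppose $b=\sum_gf_g\,g\in A$, where each $f_g$ is a linear combination of the $F_i$. Applying to the second factor of $\Delta(b)$ the functional that picks the coefficient of $g\in u(0)$, we get $f_g\in A$. If $f_g=\sum c_iF_i$, then $c_i(K_i-L_i^{-1})=[E_i,f_g]$ is a commutator in $A$, so $c_i=0$. Thus $A\cap(u(0)+u(1))\subset u^{\ge0}$.

If $A\ne u^{\ge0}$, there is $0\ne b\in A$ all of whose components in the $u(\mu,\nu)$ have $\nu\ne0$. Let $n$ be its top total degree. Project the iterated coproduct of $b$ to $(u/u(0))^{\ot n}$. Components of lower degree disappear, and by (P2) the result is a nonzero element of $u(1)^{\ot n}$. It also lies in $(A/u(0))^{\ot n}$, hence in $(\sum_iE_i\C[G])^{\ot n}$ by the first paragraph. This contradicts $\nu\neq0$. The statement for $u^{\le0}$ follows by switching.
\end{proof}

\begin{thm}\label{thm:general}
Taking the toral part is a bijection from the $R$-matrices of $u(\D)$ to the admissible bicharacters of $X$. The $R$-matrix $R_r$ with toral part $r$ satisfies
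\begin{equation}\label{eq:shape}
R_r\in R_0+\bigoplus_{\nu\ne0}u_\nu\ot u_{-\nu}.
\end{equation}
If $r$ is positive, then $R_r\in u^{\ge0}\ot u^{\le0}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:adm} and switching, it suffices to treat a positive bicharacter $r$. Put $B=u^{\ge0}$. The Hopf algebra $B^*$ is the bosonization by $X$ of the Nichols algebra on the $\xi_i$, and $\Delta(\xi_i)=\xi_i\ot1+\chi_i\ot\xi_i$. Let $b_k,b^k$ be dual bases of $B,B^*$. For a Hopf map $\phi\colon B^{*cop}\to u$, the element $R=\sum b_k\ot\phi(b^k)$ satisfies $R\Delta(h)=\Delta^{op}(h)R$ for all $h\in B$ if and only if
\begin{equation}\label{eq:cross}
\phi(f_{(1)})\,f_{(2)}(h_{(1)})\,h_{(2)}=h_{(1)}\,f_{(1)}(h_{(2)})\,\phi(f_{(2)})\qquad(f\in B^*,\ h\in B).
\end{equation}
These are the cross relations of the Drinfeld double $D(B)$, and they can be checked on generators. For $f=\xi_i$ and $h=E_j$ they read
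\begin{equation}\label{eq:cross2}
\phi(\xi_i)E_j-q_{ji}E_j\phi(\xi_i)=\delta_{ij}(1-K_iL_i).
\end{equation}
On the other hand, if $L_k=L_i$, the relations of $u$ give
\begin{equation}\label{eq:comm}
L_kF_kE_j-q_{ji}E_jL_kF_k=\delta_{kj}(1-K_jL_j).
\end{equation}

\emph{Existence.} This is the usual construction from the double. Put $\phi(x)=r(x,-)$ and $\phi(\xi_i)=L_iF_i$. Then $\phi(\chi_i)=L_i$, and conjugation by $\phi(x)$ multiplies $L_iF_i$ by $r(x,\chi_i)^{-1}=x(K_i)^{-1}$. The $\xi_i\in B^{*cop}$ and the $L_iF_i$ generate Nichols algebras with the same braiding matrix. So $\phi$ is a Hopf map. The conjugation rules give \eqref{eq:cross} when $f\in X$ or $h\in G$, and \eqref{eq:comm} gives \eqref{eq:cross2}. We obtain a surjective Hopf map $D(B)\to u$. The image $R_r=\sum b_k\ot\phi(b^k)$ of the canonical $R$-matrix is an $R$-matrix. It lies in $u^{\ge0}\ot u^{\le0}$, satisfies \eqref{eq:shape} and has toral part $r$.

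\emph{Uniqueness.} Let $R$ have toral part $r$. Lemmas \ref{lem:adm} and \ref{lem:max} give $A_1=B$ and $A_2=u^{\le0}$. So $\phi(f)=(f\ot\id)R$ is a Hopf map $B^{*cop}\to u^{\le0}$ satisfying \eqref{eq:cross}, and $\phi(x)=r(x,-)$ by Lemma \ref{lem:toral}. The element $e=\phi(\xi_i)$ satisfies $\Delta(e)=e\ot L_i+1\ot e$, and conjugation by $L_i=\phi(\chi_i)$ multiplies it by $q_{ii}^{-1}\ne1$. By (P2) we have $e=\sum c_kL_kF_k$, summed over $k$ with $L_k=L_i$. Comparing \eqref{eq:cross2} with \eqref{eq:comm} gives $c_k=\delta_{ik}$. Hence $R=R_r$.
\end{proof}

By \eqref{eq:shape}, the quadratic form of $R_r$ is $Q(x)=r(x,x)$. Its bilinear form is $b(x,y)=r(x,y)r(y,x)$. The next lemma uses a twist in the Cartan part, as in \cite{Res90}.

\begin{lem}\label{lem:twist}
Let $r,\tilde r$ be positive bicharacters for data $\D,\tilde\D$ with the same index set. Suppose $\sigma\colon X\to\tilde X$ is an isomorphism with $\tilde Q\circ\sigma=Q$ and $\sigma(\chi_i)=\tilde\chi_i$. Then $\Rep(u(\D),R_r)$ and $\Rep(u(\tilde\D),R_{\tilde r})$ are braided equivalent.
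\end{lem}

\begin{proof}
Identify $X=\tilde X$ and $G=\tilde G$. The bicharacter $\tilde r/r$ is alternating, so it equals $J(y,x)/J(x,y)$ for some bicharacter $J$. Let $u^J$ be the algebra $u(\D)$ with coproduct $J\Delta(-)J^{-1}$. Put $a_i=J(\chi_i,-)$ and $b_i=J(-,\chi_i)$. Then $\tilde K_i=K_ia_ib_i^{-1}$ and $\tilde L_i=L_ia_i^{-1}b_i$. The elements $\tilde E_i=E_ib_i^{-1}$ and $\tilde F_i=a_iF_i$ have in $u^J$ the coproducts required by $\tilde\D$. Since $\chi_j(b_i)=\chi_i(a_j)$, they satisfy $[\tilde E_i,\tilde F_j]=\delta_{ij}(\tilde K_i-\tilde L_i^{-1})$.

The maps $u(n)\to u(1)^{\ot n}$ of (P2) are only conjugated by an invertible element of $\C[G]^{\ot n}$, so they remain injective. Hence the $\tilde E_i$ and the $\tilde F_i$ generate Nichols algebras, and $u^J\cong u(\tilde\D)$ by (P1). The $R$-matrix $J_{21}R_rJ^{-1}$ of $u^J$ has toral part $\tilde r$, so it is $R_{\tilde r}$.
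\end{proof}

\section{Invariants of the braided category}\label{sec:inv}

In this section $u=u(\D)$ and $\tilde u=u(\tilde\D)$ belong to arbitrary data and carry $R$-matrices $R,\tilde R$.

\subsection{Twisted automorphisms}
A \emph{twisted isomorphism} $\tilde u\to u$ is a pair $(\varphi,J)$. Here $\varphi\colon\tilde u\to u$ is an algebra isomorphism preserving the counit, and $J\in u\ot u$ is invertible and counital, with
\[
(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J),\qquad(\varphi\ot\varphi)\tilde\Delta(h)=J\Delta(\varphi h)J^{-1}.
\]
It is \emph{braided} if $(\varphi\ot\varphi)\tilde R=J_{21}RJ^{-1}$. Restriction along $\varphi$ is then a braided equivalence $\F\colon\Rep u\to\Rep\tilde u$, with tensor structure $J\colon\F(M\ot N)\to\F M\ot\F N$. Conversely, every tensor equivalence between representation categories of finite-dimensional Hopf algebras is isomorphic to one given by a twisted isomorphism \cite[Thm.~2.2]{NS08}, and the latter is braided if the equivalence is.

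Twisted isomorphisms compose by $(\varphi,J)(\varphi',J')=(\varphi\varphi',(\varphi\ot\varphi)(J')J)$. The braided twisted automorphisms of $u$ form an affine algebraic group $\GG$. The torus $T=\Hom(\Z^I,\C^\times)$ acts on $u$ through the grading. It fixes $R$ by \eqref{eq:shape}, so $\tau\mapsto(\tau,1\ot1)$ embeds $T$ in $\GG$. An element $t$ of its Lie algebra $\lt=\Hom_\C(\C^I,\C)$ acts on $u$ by a derivation $D_t$. For $a\in u$ put $\partial a=a\ot1+1\ot a-\Delta(a)$, and for a linear map $D$ put $D^{(2)}=D\ot\id+\id\ot D$.

\begin{lem}\label{lem:lie}
Every $T$-invariant element of the Lie algebra of $\GG$ has the form $(D_t+\ad a,\partial a)$, with unique $t\in\lt$ and $a\in u_0$.
\end{lem}

\begin{proof}
Such an element is a pair $(D,j)$, where $D$ is a derivation of $\Z^I$-degree $0$ and $j\in u\ot u$ has degree $0$, with
\[
j\ot1+(\Delta\ot\id)j=1\ot j+(\id\ot\Delta)j,\qquad D^{(2)}\Delta(h)-\Delta(Dh)=[j,\Delta(h)].
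\]
The first equation says that $j$ is a $2$-cocycle in the standard complex for $\Ext_{u^*}(\C,\C)$. By (P3) we have $\Ext^2_{u^*}(\C,\C)=\Ext^2_{\mathcal N}(\C,\C)^X$, and $\Ext^2_{\mathcal N}(\C,\C)$ is dual to a minimal space of defining relations of $\mathcal N$. The only defining relations of $\Z^I$-degree $0$ are the $\xi_i\eta_i-c_{ii}\eta_i\xi_i$. On these $X$ acts by the characters $(K_iL_i)^{-1}\ne1$. So $\Ext^2_{u^*}(\C,\C)$ vanishes in degree $0$, and $j=\partial a$ for some $a\in u_0$. This $a$ is unique since there are no primitive elements.

Now $D'=D-\ad a$ is a derivation and a coderivation of degree $0$. For $g\in G$ the element $D'(g)g^{-1}$ is primitive, so $D'(g)=0$. Hence $D'(E_i)$ and $D'(L_iF_i)$ are skew-primitive of degrees $\alpha_i$ and $-\alpha_i$. By (P2), $D'$ multiplies $E_i$ and $F_i$ by scalars. These scalars are opposite, because $D'$ kills $[E_i,F_i]\ne0$. Thus $D'=D_t$ for a unique $t$.
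\end{proof}

\subsection{Making an equivalence graded}
A \emph{graded module} is a $u$-module with a $\C^I$-grading compatible with the $\Z^I$-grading of $u$.

\begin{lem}\label{lem:graded}
Suppose $\Rep(u,R)$ and $\Rep(\tilde u,\tilde R)$ are braided equivalent. Then there are a braided equivalence $\F$, a linear isomorphism $\psi\colon\C^I\to\C^{\tilde I}$, and for every graded module $M$ a grading on the $\tilde u$-module $\F M$, such that:
\begin{enumerate}
\item[(i)] $\F$ sends module maps of degree $\mu$ to maps of degree $\psi(\mu)$;
\item[(ii)] the tensor structure $\F(M\ot N)\to\F M\ot\F N$ has degree $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a braided twisted isomorphism $(\varphi,J)\colon\tilde u\to u$. Conjugation by it carries $\tilde T$ to a torus in $\GG$. Any torus is conjugate to a subtorus of a fixed maximal torus containing $T$. After composing $(\varphi,J)$ with an element of $\GG$, we may therefore assume that the image of $\tilde T$ commutes with $T$.

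The image of $\tau\in\tilde T$ is the pair $(\theta,J_\tau)$ with $\theta=\varphi\tau\varphi^{-1}$ and $(\theta\ot\theta)(J)J_\tau=J$. We differentiate and apply Lemma \ref{lem:lie}. For each $s\in\tilde\lt$ we obtain $t\in\lt$ and $a\in u_0$, depending linearly on $s$, with
\begin{equation}\label{eq:inf}
\varphi D_s\varphi^{-1}=D_t+\ad a,\qquad D_t^{(2)}(J)+(a\ot1+1\ot a)J=J\Delta(a).
\end{equation}
The second equation is a rearrangement of $(D_t+\ad a)^{(2)}(J)+J\,\partial a=0$.

If $t=0$, then $\varphi^{-1}(a)$ is primitive in $\tilde u$, so $a=0$ and $s=0$. Thus $s\mapsto t$ is injective and $|\tilde I|\le|I|$. By symmetry $|\tilde I|=|I|$, so $s\mapsto t$ is bijective. Let $\psi$ be its transpose.

For a graded module $M$, let $t_M$ act on $M_\mu$ by $t(\mu)$, and put $s_M=t_M+a$. By \eqref{eq:inf},
\begin{equation}\label{eq:op}
[s_M,\varphi(h)]=\varphi(D_sh),\qquad(s_M\ot1+1\ot s_N)J=J\,s_{M\ot N}.
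\end{equation}
For a second element $s'$ the commutator $[s_M,s'_M]$ is the action of $c=[a,a']$. The second equation in \eqref{eq:op}, for $M=N=u$, gives $(c\ot1+1\ot c)J=J\Delta(c)$. So $\varphi^{-1}(c)$ is primitive and $c=0$.

The operators $s_M$ therefore commute, and we grade $\F M$ by their simultaneous generalized eigenspaces. By \eqref{eq:op} this makes $\F M$ a graded $\tilde u$-module, and (ii) holds. A module map $f\colon M\to N$ of degree $\mu$ satisfies $s_Nf-fs_M=t(\mu)f=s(\psi\mu)f$, which gives (i).
\end{proof}

\subsection{Characters}
For a $\C^I$-graded $G$-module $M$ let $M_{x,\mu}$ be the space of weight $x$ and degree $\mu$, and put
\[
\ch M=\sum_{x,\mu}\dim(M_{x,\mu})\,x\,e^\mu\in\Z[X\times\C^I].
\]
This applies to $u^\pm$, on which $G$ acts by conjugation.

\begin{thm}\label{thm:inv}
Suppose $\Rep(u,R)$ and $\Rep(\tilde u,\tilde R)$ are braided equivalent. Then there are a group isomorphism $\sigma\colon X\to\tilde X$ and a linear isomorphism $\psi\colon\C^I\to\C^{\tilde I}$ such that
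\[
\tilde Q\circ\sigma=Q,\qquad(\sigma\times\psi)(\ch u^+\cdot\ch u^-)=\ch\tilde u^+\cdot\ch\tilde u^-.
\]
\end{thm}

\begin{proof}
Take $\F$ and $\psi$ from Lemma \ref{lem:graded}, and identify $\C^{\tilde I}$ with $\C^I$ by $\psi$. Choose a total order on the abelian group $\C^I$, compatible with addition, such that all $\alpha_i>0$.

By highest weight theory, the simple $u$-modules $L(x)$ are indexed by $x\in X$. Each has a grading whose top component is one-dimensional, of degree $0$ and weight $x$. The simple graded modules are the shifts of these. The same holds for $\tilde u$ with respect to its own order, and in particular $|G|=|\tilde G|$. A simple module has only one grading up to shift. So $\F$ induces a bijection on simple graded modules, and an isomorphism of the Grothendieck rings of graded modules. Call this ring $\mathcal K$. It is a $\Z[\C^I]$-algebra, free of rank $|G|$.

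\emph{Step 1: $\F$ preserves characters.} Evaluation of $\ch$ at $g\in G$ is a $\Z[\C^I]$-algebra map $\ch_g$ from $\mathcal K$ to the domain $\C[\C^I]$. The leading coefficient of $\ch_gL(x)$ is $x(g)$, so these $|G|$ maps are distinct. Distinct algebra maps to a field are linearly independent, so there are no others. Applying this also to $\tilde u$, we get a bijection $\gamma\colon\tilde G\to G$ with
\[
\ch_g\F M=\ch_{\gamma(g)}M\qquad(g\in\tilde G).
\]
The coefficients of $\ch_1\F L(x)$ are nonnegative integers, so the root of unity $x(\gamma(1))$ is $1$ for all $x$. Hence $\gamma(1)=1$, and $\F$ preserves graded dimensions. The top component of $\F L(x)$ is thus one-dimensional of degree $0$. Its weight $\sigma(x)\in\tilde X$ satisfies $\sigma(x)(g)=x(\gamma(g))$. This formula shows that $\sigma$ is an injective homomorphism, hence an isomorphism, and that $\ch\F M=\sigma(\ch M)$ for all $M$.

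\emph{Step 2: the quadratic forms.} Let $v$ and $\tilde v$ span the top components of $L=L(x)$ and $\F L$. An element of $u_\nu\ot u_{-\nu}$ with $\nu\ne0$ raises the degree in one of the two factors, whatever the order. By \eqref{eq:shape} the braiding $c$ acts on $v\ot v$ by $Q(x)$, and the braiding $\tilde c$ acts on $\tilde v\ot\tilde v$ by $\tilde Q(\sigma x)$. The kernel of $c-Q(x)$ on $L\ot L$ is nonzero in degree $0$. Its image under $\F$ is the kernel of $\tilde c-Q(x)$ on $\F L\ot\F L$, which therefore contains $\tilde v\ot\tilde v$. So $\tilde Q(\sigma x)=Q(x)$.

\emph{Step 3: the Nichols algebras.} The graded module $P=u\ot_{\C[G]}\C$ is projective, and $\ch P=\ch u^+\cdot\ch u^-$ by (P1). For graded $M$ we have $\Hom_u(P,M)=M^G$ as graded spaces. Define $\tilde P$ in the same way. By Step 1, the spaces $\Hom(\F P,\F L)\cong L^G$ and $\Hom(\tilde P,\F L)\cong(\F L)^{\tilde G}$ have the same graded dimension for every simple graded $L$. So the graded projective modules $\F P$ and $\tilde P$ have isomorphic heads, and they are isomorphic. Taking characters finishes the proof.
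\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Counting bicharacters}

\begin{lem}\label{lem:ext}
Let $\kappa\colon Y\to G$ be a homomorphism with $y(\kappa y')=y'(\kappa y)$ for $y,y'\in Y$. If $X/Y$ is cyclic, there is a bicharacter $r$ of $X$ with $r(y,-)=r(-,y)=\kappa(y)$ for all $y\in Y$.
\end{lem}

\begin{proof}
Let $x_0$ generate $X/Y$, let $N=|X/Y|$, and choose $c$ with $c^N=x_0(\kappa(x_0^N))$. Put
\[
r(x_0^my,\,x_0^ny')=c^{mn}\,x_0(\kappa y)^n\,x_0(\kappa y')^m\,y'(\kappa y).
\]
The right side is a symmetric bicharacter of $\Z\times Y$. By the choice of $c$ and the symmetry of $\kappa$, it is trivial when $(m,y)=(N,x_0^{-N})$. So it descends to $X$, and it has the required property.
\end{proof}

Let $u=u_q(\g,\Lambda,\Lambda')$ with $\g$ simple. Since $I$ is connected, an admissible bicharacter is positive or negative, and reversal exchanges the two kinds. Positivity means
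\begin{equation}\label{eq:pos}
r(\chi_\beta,-)=r(-,\chi_\beta)=K_\beta\qquad(\beta\in\Lambda_R).
\end{equation}
By \cite[Thm.~8.11]{Mue98}, restated as \cite[Thm.~2.4]{LN14}, the element $R_0\bar\Theta$ with $R_0=\sum f(\mu,\nu)K_\mu\ot K_\nu$ is an $R$-matrix if and only if $R_0$ is an $R$-matrix of $\C[G]$ and
\[
f(\mu+\beta,\nu)=q^{-(\nu,\beta)}f(\mu,\nu),\qquad f(\mu,\nu+\beta)=q^{-(\mu,\beta)}f(\mu,\nu)\qquad(\beta\in\Lambda_R).
\]
For $r(x,y)=\sum f(\mu,\nu)x(K_\mu)y(K_\nu)$, this says that $r$ is a bicharacter satisfying \eqref{eq:pos}. By Theorem \ref{thm:general}, the solutions of the ansatz are exactly the $R_r$ with $r$ positive.

If positive bicharacters exist, they form a coset of the group of bicharacters of $X/Y$. The group $X/Y$ is dual to $\{g\in G\mid\chi_i(g)=1\text{ for all }i\}=Z$, so it has $|Z\ot Z|$ bicharacters. This proves (b).

For (a) put $\Lambda_0=\Cent_{\Lambda_R}(\Lambda)=\{\beta\in\Lambda_R\mid\chi_\beta=1\}$. If \eqref{eq:pos} has a solution, then $K_\beta=1$ for $\beta\in\Lambda_0$, that is, $\Lambda_0\subset\Lambda'$.

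Conversely, enlarging $\Lambda'$ replaces $X$ by a subgroup containing $Y$, and solutions restrict to this subgroup. So we may assume $\Lambda'=\Lambda_0$. Then $\kappa(\chi_\beta)=K_\beta$ is well defined and symmetric, and Lemma \ref{lem:ext} applies if $Z$ is cyclic. Since $Y\cong\Lambda_R/\Lambda_0$, we have $|Z|=|\Lambda/\Lambda_R|$. This is at most $2$ if $\g$ is not simply laced. If $\g$ is simply laced, then $\ell\Lambda_R\subset\Lambda_0$ and $\Cent_\Lambda(\Lambda_R)\subset\ell\Lambda_W$, so $Z$ is a subquotient of $\pi_1$. Hence $Z$ is cyclic unless $\g=D_{2k}$ and $\Lambda=\Lambda_W$.

For any simply laced $\g$ and $\Lambda=\Lambda_W$, we have $\Lambda_0=\ell\Lambda_R$, and $x(K_\mu)=q^{(x,\mu)}$ identifies $X$ with $\Lambda_W/\ell\Lambda_R$. Then $q^{(x,y)}$ solves \eqref{eq:pos}. This covers the remaining case. \qed

\subsection{The remaining small cases}\label{sec:small}
For $\ell>2$ the condition $\ord(q^2)>d_\alpha$ fails only in the cases below. By \cite{Len14} the positive part then belongs to a different root system:
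\[
\begin{array}{c||c|c|c|c|c}
\Phi,\ \ell&B_n,\ 4&C_n,\ 4&F_4,\ 4&G_2,\ 3\text{ or }6&G_2,\ 4\\ \hline
\text{new root system}&A_1^{\times n}&D_n&D_4&A_2&A_3\text{ at }q^{-1}
\end{array}
\]
As in \cite{LN14}, we understand the small quantum group to be that of the new root system, with the same Cartan part. In the first four columns the new system consists of the short roots. They span $\Lambda_R$, and $\Lambda$ lies in their weight lattice. In the last column the new simple roots are $\alpha_2,\alpha_1,2\alpha_1+\alpha_2$. They define a surjection $\Lambda_R(A_3)\to\Lambda$, under which $q^{(-,-)}$ pulls back to $q^{-(-,-)}$. So in the last four columns we have a quantum group of a simple Lie algebra of the kind treated above, and Theorem \ref{thm:A} holds unchanged. The first column is not connected and is the subject of Example \ref{ex:Bn}.

Finally let $\g=\Sl_2$, $\ell=4$ and $\Lambda'=2\Lambda_R$, so that $K^2=1$ and $[E,F]=0$. For $\Lambda=\Lambda_R$ this is the $8$-dimensional Hopf algebra $E(2)$. By \cite{PVO99} its $R$-matrices are parametrized by $\C^4$, the parameters being the coefficients of the terms of types $E\ot E$, $E\ot F$, $F\ot E$ and $F\ot F$.

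For $\Lambda=\Lambda_W$ we adjoin $K_\lambda$ with $K_\lambda^2=K$. Lemma \ref{lem:toral} applies, and $p_1,p_2$ are restrictions of the projection $p\colon u\to\C[G]$ that kills $E,F$. Applying $\id\ot p$ to $R\Delta(E)=\Delta^{op}(E)R$ gives $r(\chi,-)=K$. As $\chi$ generates $X$, we get $R_0\in\C[K]\ot\C[K]$. So the Hopf map $u\to\C[G/\langle K\rangle]$ is trivial on $H_1$ and $H_2$, and these lie in its coinvariants $E(2)$. The $R$-matrices are therefore those of $E(2)$ that commute with $K_\lambda\ot K_\lambda$. Conjugation by this element changes the signs of the first and last parameter, so they form a family $\C^2$.

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{The criterion}

\begin{lem}\label{lem:weyl}
Let $\g$ be semisimple and $r$ admissible. For each $w\in W$ there is an automorphism of $X$ which preserves $Q$ and sends $\chi_\beta$ to $\chi_{w\beta}$ for all $\beta\in\Lambda_R$.
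\end{lem}

\begin{proof}
It suffices to treat a simple reflection. Let $m=\ord(q^{d_i})$. Since $(\alpha_i,\Lambda)\subset d_i\Z$, we have $\chi_i^m=1$. As $K_i^{\eps_i}=r(\chi_i,-)$, also $K_i^m=1$. So $x(K_i)=q^{d_in(x)}$ defines a homomorphism $n\colon X\to\Z_m$, with $n(\chi_j)=a_{ij}$. The map $x\mapsto x\chi_i^{-n(x)}$ is an involution of $X$ with the required effect on the $\chi_j$. With $n=n(x)$,
\[
Q(x\chi_i^{-n})=Q(x)\,b(x,\chi_i)^{-n}\,Q(\chi_i)^{n^2}=Q(x)\,q^{-2\eps_id_in^2}q^{2\eps_id_in^2}=Q(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Suppose $\sigma$ and $\rho$ are given. The set $\{\eps_i\alpha_i\}$ is a base of $\Phi$, hence $W$-conjugate to $\{\alpha_i\}$, and likewise for $\tilde\Phi$. By Lemma \ref{lem:weyl} we can change $\sigma$ and $\rho$ so that $\sigma$ matches the $\chi_i^{\eps_i}$ with the $\tilde\chi_j^{\tilde\eps_j}$. After switching, both bicharacters are positive, and Lemma \ref{lem:twist} gives the equivalence.

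Conversely, take $\sigma$ and $\psi$ from Theorem \ref{thm:inv} and use them as identifications. Order $\C^I$ as before. Put $z_\beta=\chi_\beta e^\beta$ for $\beta\in\Phi$, and $\tilde z_\gamma=\tilde\chi_\gamma e^\gamma$ for $\gamma\in\tilde\Phi$. The PBW bases give
\[
\ch u^+\cdot\ch u^-=\prod_{\beta\in\Phi}\big(1+z_\beta+\dots+z_\beta^{\ell_\beta-1}\big),\qquad\ell_\beta\ge2.
\]
The factors for $\beta$ and $-\beta$ differ by a monomial. We divide both sides of the identity in Theorem \ref{thm:inv} by their leading monomial, sum the geometric series and clear denominators:
\[
\prod_{\beta<0}(1-z_\beta^{\ell_\beta})^2\prod_{\gamma<0}(1-\tilde z_\gamma)^2=\prod_{\beta<0}(1-z_\beta)^2\prod_{\gamma<0}(1-\tilde z_\gamma^{\tilde\ell_\gamma})^2 .
\]
A product $\prod(1-z)$ over monomials of negative degree determines these monomials. Indeed, its highest part of negative degree is minus the sum of the $z$ of highest degree. The corresponding factors are not zero divisors, so we may cancel them and use induction.

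Hence each $z_\beta$ with $\beta<0$ occurs on the left. Since $\Phi$ is reduced, it is not of the form $z_{\beta'}^{\ell_{\beta'}}$, so it is some $\tilde z_\gamma$. By symmetry $\Phi=\tilde\Phi$, and $\chi_\beta=\tilde\chi_\beta$ for all roots. In particular $\{\alpha_i\}$ is a base of $\tilde\Phi$, and some $w\in\tilde W$ carries it to $\{\tilde\alpha_j\}$. Composing $\sigma$ with the automorphism of Lemma \ref{lem:weyl} gives the assertion.
\end{proof}

\subsection{The table}
We now prove part (b). Here $\g$ is simple, $u=\tilde u=u_q(\g,\Lambda_W,\Lambda_R^{[\ell]})$, and $X/Y\cong\pi_1$ by Section \ref{sec:A}. This gives the number of $R$-matrices. Let $Q,\tilde Q$ belong to bicharacters of signs $\eps,\tilde\eps$. Then
\begin{equation}\label{eq:values}
Q(\chi_\beta)=q^{\eps(\beta,\beta)},\qquad b(x,\chi_\beta)=x(K_\beta)^{2\eps}.
\end{equation}
We first note that
\begin{equation}\label{eq:two}
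Q(xy)=Q(x)\qquad\text{for }x\in X\text{ and }y\in Y\text{ with }y^2=1.
\end{equation}
To see this, write $y=\chi_\beta$ with $\beta=\sum b_i\alpha_i$. Then $2\beta\in\Lambda_R^{[\ell]}$, so $K_\beta^2=1$ and $\ell\mid2d_ib_i$. Hence $\ell$ divides $(\beta,\beta)=\sum_i2d_ib_i^2+\sum_{i<j}2d_ib_ia_{ij}b_j$, and \eqref{eq:two} follows from \eqref{eq:values}.

Let $\sigma,\rho$ be as in part (a). Two vertices are adjacent if and only if $b(\chi_i,\chi_j)\ne1$. So $\rho$ is an automorphism of the graph underlying the Dynkin diagram.

\medskip
\noindent(1) \emph{$\g$ is not simply laced.} Let $d\in\{2,3\}$ be the largest $d_i$, so that $\ord(q^2)>d$. Suppose $\eps\ne\tilde\eps$. Since $q^2\ne q^{-2}$, the map $\rho$ sends short roots to long ones, so $q^{2d}=q^{-2}$, and $\rho$ sends long roots to short ones. It then fixes the multiple edge, so $q^{2d}=q^{-2d}$. This gives $q^4=1$, a contradiction. Hence $\eps=\tilde\eps$. Since $q^2\neq q^{2d}$, the map $\rho$ preserves lengths and is the identity. This settles $F_4$ and $G_2$.

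For $B_n$ and $C_n$, the two forms of a given sign satisfy $\tilde Q=-Q$ outside $Y$. As $\sigma$ is the identity on $Y$ and $|X/Y|=2$, we have $\sigma(x)=xy$ with $y\in Y$ and $y^2=1$. By \eqref{eq:two}, $\tilde Q\circ\sigma=\tilde Q\ne Q$. So $c=2$.

\medskip
\noindent(2) \emph{$\g$ is simply laced.} We write $X=\Lambda_W/\ell\Lambda_R$ additively and put $A=\ell\Lambda_W/\ell\Lambda_R\cong\pi_1$. The forms in question are
\[
Q(x)=q^{\eps(x,x)}\,\omega(\bar x,\bar x),\qquad\omega\text{ a bicharacter of }\pi_1.
\]
By \eqref{eq:values}, $\eps\ne\tilde\eps$ is possible only for $\ell=4$. Diagram automorphisms act on $X$ and permute the forms of each sign. Up to this action we may assume that $\sigma$ is the identity on $Y$.

\medskip
\noindent(2a) \emph{$\pi_1$ is cyclic of order $N$.} Diagram automorphisms act on $\pi_1$ by $\pm1$, so they fix each $Q$. Let $\lambda\in\Lambda_W$ generate $\pi_1$ and put $m=N(\lambda,\lambda)$. We can take $m=n,n,4,3,0$ for $A_n,D_n,E_6,E_7,E_8$ respectively. Thus $m$ is prime to $N$, and $m$ is even if and only if $N$ is odd. Let $\zeta=q^{1/N}$, a primitive $N\ell$-th root of unity. The forms of sign $\eps$ are indexed by $k\in\Z_N$, with $Q(\lambda)=\zeta^{\eps m+k\ell}$. We claim that $(\eps,k)$ and $(\tilde\eps,\tilde k)$ are equivalent if and only if $\eps=\tilde\eps$ or $\ell=4$, and
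\begin{equation}\label{eq:cong}
\eps m+k\ell\equiv s^2(\tilde\eps m+\tilde k\ell)\pmod{N\ell}\quad\text{for some }s\equiv1\ (\mathrm{mod}\ \ell)\text{ prime to }N.
\end{equation}

Given $\sigma$, put $v=\sigma(\lambda)-\lambda$. Then $Nv=0$. Comparing $b(\lambda,\alpha_i)$ with $\tilde b(\sigma\lambda,\alpha_i)$ gives $q^{2(v,\alpha_i)}=1$, so $2v\in A$. If $N$ or $\ell$ is odd, the image of $v$ in $X/A$ has odd order, so $v\in A$. If both are even, then $\frac N2(2v)=0$ gives $2v\in2A$, and the $2$-torsion $\frac\ell2\Lambda_R/\ell\Lambda_R$ of $X$ lies in $Y$. In all cases $\sigma(\lambda)=s\lambda+y$ with $s\equiv1\bmod\ell$, $y\in Y$ and $2y=0$. The number $s$ is prime to $N$ because $\sigma$ is bijective. Now \eqref{eq:two} gives \eqref{eq:cong}.

Conversely, multiplication by $s$ is an automorphism of $X$ that fixes $Y$ pointwise. The forms $Q(x)$ and $\tilde Q(sx)$ agree on $\lambda$ and on $Y$, and their bilinear forms agree on $\{\lambda\}\times Y$. So they are equal, and the claim is proved.

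For fixed $\eps$ we count the classes of \eqref{eq:cong} prime by prime. Let $p^e\|N$ with $e\geq1$, and let $p^f\|\ell$.
\begin{itemize}
\item If $f=0$, we count the orbits of the squares of units on $\Z_{p^e}$. Sorting by valuation gives $2e+1$ for odd $p$. For $p=2$ it gives $2$ if $e=1$ and $4e-4$ if $e\ge2$.
\item If $f>0$, the left side of \eqref{eq:cong} runs through a coset of $U=1+p^f\Z_{p^{e+f}}$ in the unit group, and we get $|U/U^2|$ classes. This is $1$ for odd $p$. For $p=2$ it is $4$ if $f=1$ and $e\ge2$, and $2$ otherwise.
\end{itemize}
These are the numbers $c(p^e)$. They give the entries for $A_n$, for $D_n$ with $n$ odd, and for $E_6,E_7,E_8$.

For $\ell=4$ and $\eps\ne\tilde\eps$, reducing \eqref{eq:cong} modulo $4$ shows that $m$ is even. If $m$ is even, then for each $k$ the congruence has a solution $\tilde k$ with $s=1$. This gives the exceptions $A_{2k},E_6,E_8$.

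\medskip
\noindent(2b) \emph{$\g=D_n$ with $n$ even.} For fixed $\eps$ there are eight forms, since the signs $\omega(\bar x,\bar x)$ on the three nonzero elements of $\pi_1$ are arbitrary.

If $\ell$ is odd, then $X=Y\oplus A$ is an orthogonal sum of groups of coprime orders. The restriction $Q|_A$ runs through all eight sign patterns, and $\sigma|_A$ is an arbitrary element of $\mathrm{Aut}(A)=S_3$. So $c=4$.

If $\ell$ is even, then $2x\in Y$ shows that $\sigma(x)-x$ is $2$-torsion, so it lies in $Y$. By \eqref{eq:two} we get $Q=\tilde Q$. The classes are thus the orbits of the diagram automorphisms on the eight sign patterns. There are $4$ orbits for $n=4$ and $6$ for $n\ge6$. For $\ell=4$, the two families $\eps=\pm1$ coincide if $q^{2(x,x)}=\pm1$ for all $x$, and they are disjoint otherwise. The nonzero classes of $\pi_1$ have representatives of norms $1,\frac n4,\frac n4$, so the families coincide exactly when $4\mid n$. \qed

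\subsection{Example: $B_n$ at a fourth root of unity}
We close with a case in which Lusztig's ansatz and its reverse miss some of the braided categories.

\begin{expl}\label{ex:Bn}
Let $\g=B_n$, $\ell=4$, $\Lambda=\Lambda_W$ and $\Lambda'=\Lambda_R^{[4]}$. The new simple roots are the short roots $e_1,\dots,e_n$, with $(e_i,e_j)=2\delta_{ij}$. We have
\[
\Lambda'=\Big\{\sum2b_ie_i\ \Big|\ \sum b_i\text{ even}\Big\},
\]
so $K_i^2\ne1$. The group $X/Y$ has order $2$ and is generated by $x_0=q^{(\lambda,-)}$, where $\lambda=\frac12\sum e_i$.

Since $\Lambda'$ is stable under sign changes, $\kappa(\chi_i)=K_i^{\eps_i}$ is well defined for every choice of signs, and it is symmetric. By Lemma \ref{lem:ext} each choice gives two admissible bicharacters. So by Theorem \ref{thm:general} there are exactly $2^{n+1}$ $R$-matrices, of which only four are positive or negative.

By $Q(\chi_i)=b(x_0,\chi_i)=-1$ and $b(\chi_i,\chi_j)=1$, the restriction $Q|_Y$ is the same for all of them, and $Q$ is constant on $x_0Y$. Its value $c_0$ there is either square root of $r(x_0^2,x_0)=q^{\eps_1+\dots+\eps_n}$. By Theorem \ref{thm:B}(a), applied to $A_1^{\times n}$, there are exactly four braided categories, one for each solution of $c_0^4=(-1)^n$. For even $n$, the positive and negative $R$-matrices give only the two with $c_0^2=q^n$.
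\end{expl}

\end{document}
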